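\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathr{Pr}}
\renewcommand{\PR}{\mathrm{Pr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\divg}{div}

\begin{document}
\title[Terminal velocity for the Boussinesq system in the plane]
{Terminal velocity, temperature patches and the infinite Prandtl number limit for the non-diffusive Boussinesq system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the plane, the Stokes paradox makes a buoyancy-driven flow without advection of momentum speed up logarithmically in time. We prove that in the non-diffusive Boussinesq system this never happens, whatever the size of the data: for $t\ge 1/\PR$, every fluid particle has mean speed at most $\frac{1}{4\pi}\|\theta_0\|_{L^1}\log\PR+O(\sqrt{1+\log \PR})$. The main new tool is that the maximum along lines of a filtered velocity component is a subsolution of a Burgers equation, whose source is controlled by the energy dissipation.

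We deduce that temperature gradients and the $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ norms of temperature patches grow at most exponentially, uniformly in the Prandtl number. We also solve the problem of the infinite Prandtl number limit in $\R^2$, left open by Miao and Yang. For nonzero total heat the limit fails in a fixed frame. It holds after an explicit translation of size $\log\PR$, and the shape of a patch converges at the exact rate $\PR^{-1}\log^2\PR$. The same tool shows that the energy of a plane Navier--Stokes flow with a localized force grows at most linearly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the non-diffusive Boussinesq system on $\R_+\times\R^2$,
\begin{equation}\tag{B}\label{B}
\left\{\begin{aligned}
\partial_t\theta+u\cdot\nabla\theta&=0,\\
\tfrac1{\PR}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p&=\theta e_2,\\
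\divg u&=0,\\
(\theta,u)|_{t=0}&=(\theta_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\theta$ is the temperature, $u$ the velocity, $p$ the pressure and $\PR$ the Prandtl number. We assume throughout that
\begin{equation}\label{data}
\theta_0\in L^1\cap L^\infty(\R^2),\qquad u_0\in H^3(\R^2),\qquad \divg u_0=0,\qquad \PR\ge1.
\end{equation}
No smallness, sign or symmetry condition is imposed, and a smaller Prandtl number can be rescaled to $1$. We write $X_t$ for the flow of $u$, so that $\theta(t)=\theta_0\circ X_t^{-1}$, and we set
\[
M=\int\theta_0\dd x,\qquad L=1+\log\PR .
\]

Smooth solutions of \eqref{B} are global by Chae \cite{Ch} and Hou and Li \cite{HL}. Danchin and Paicu \cite{DP} proved global existence and uniqueness for data in $L^2$. A \emph{temperature patch} is a solution with $\theta_0=\mathbf 1_{D_0}$. Its boundary stays regular for all time, by Danchin and Zhang \cite{DZ}, Gancedo and Garc\'ia-Ju\'arez \cite{GG}, and Chae, Miao and Xue \cite{CMX}.

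Much less is known about large times. Kukavica and Wang \cite{KW} bounded $\|\nabla\theta\|_{L^2}$ by $e^{Ct}$ on the torus and in bounded domains. In the plane, without assuming $\theta_0\in L^1$, they obtained a super-exponential bound, roughly $\exp(Ct^{1.29})$. Examples of algebraic growth were given by Kiselev, Park and Yao \cite{KPY} and, for patches, by Park \cite{Pa}.

Setting $\PR=\infty$ in \eqref{B} gives the Stokes-transport system
\begin{equation}\tag{ST}\label{ST}
\partial_t\Theta+U\cdot\nabla\Theta=0,\qquad -\Delta U+\nabla P=\Theta e_2,\qquad \divg U=0,\qquad \Theta|_{t=0}=\theta_0 .
\end{equation}
Grayer II \cite{Gr} proved its well-posedness in the plane, together with the persistence of patch regularity. The convergence of \eqref{B} to \eqref{ST} was established on $\mathbb T^2$ by Lazar, Xue and Yang \cite{LXY}. Miao and Yang \cite{MY} proved it in $\R^3$, along with global regularity of patches at large Prandtl number, and they state the case of $\R^2$ as an open problem.

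The large-time problem and the large-$\PR$ problem meet the same obstacle. The Stokeslet
\[
G(x)=\frac1{4\pi}\Big(-\log|x|\,I+\frac{x\otimes x}{|x|^2}\Big)
\]
does not decay. If advection is dropped from \eqref{B}, a fixed source with total heat $M$ produces a velocity close to $\frac{M}{8\pi}\log(\PR\,t)\,e_2$, which is unbounded in both $t$ and $\PR$. This is the Stokes paradox. Following Oseen and Lamb \cite{La}, one expects $u\cdot\nabla u$ to stop the growth in time at the speed $\frac{M}{4\pi}\log\PR$. The energy identity cannot show this, since that term does not appear in it.

For \emph{steady} plane flows with a large localized force, an a priori bound free of this logarithm was found by Guillod, Korobkov and Ren \cite{GKR}. We know of no such bound for large time-dependent flows. Our first result provides one, with Lamb's constant.

\begin{theorem}[Terminal velocity]\label{thm1}
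Assume \eqref{data}. There is a constant $C$, depending only on the norms of $(\theta_0,u_0)$, such that
\begin{equation}\label{speed}
\sup_{a\in\R^2}|X_t(a)-a|\le\Big(\frac{\|\theta_0\|_{L^1}}{4\pi}\log\PR+C\sqrt L\Big)\,t\qquad\text{for all }t\ge\PR^{-1},
\end{equation}
and
\begin{equation}\label{energy}
\frac1{\PR}\|u(t)\|_{L^2}^2+\int_0^t\|\nabla u\|_{L^2}^2\dd s\le CL\,(t+\PR^{-1})\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Let $\KK\theta=\nabla G*(\theta e_2)$ be the Stokes velocity gradient generated by $\theta$. The second result shows that the Stokes law approximates $\nabla u$ on arbitrarily long time intervals, and that regularity deteriorates at most exponentially.

\begin{theorem}[Single exponential bounds]\label{thm2}
Assume \eqref{data} and let $\gamma\in(0,1)$. For all $t\ge0$, with constants independent of $\PR$ and $t$,
\begin{equation}\label{lip}
\int_0^t\|\nabla u-\KK\theta\|_{C^\gamma}\dd s\le C\,\PR^{-1/5}(1+t),\qquad \int_0^t\|\nabla u\|_{C^\gamma}\dd s\le C(1+t).
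\end{equation}
Moreover, the following statements hold.
\begin{enumerate}[(1)]
\item We have $\|\nabla X_t^{\pm1}\|_{C^\gamma}\le Ce^{Ct}$, and $\|\nabla\theta(t)\|_{L^q}\le Ce^{Ct}\|\nabla\theta_0\|_{L^q}$ for $1\le q\le\infty$.
\item Let $\theta_0=\mathbf 1_{D_0}$, where $D_0$ is a bounded simply connected domain whose boundary is of class $C^{1,\gamma}$, $W^{2,\infty}$ or $C^{2,\gamma}$. Let $z_0$ parametrize $\partial D_0$ by arclength and put $z=X_t\circ z_0$. Then $1/|z'|$ and the norm of $z-z(0)$ in the same class are at most $Ce^{Ct}$.
\end{enumerate}
\end{theorem}

We interpret the velocity law in \eqref{ST} as $\nabla U=\KK\Theta$, and write $Y_t$ for the flow of $U$. This determines the solution up to time-dependent translations. When $\theta_0$ has compact support, we fix them by taking $U=G*(\Theta e_2)$. Let $S=\mathrm{diag}(1,-1)$, and let $\gamma_E$ be Euler's constant.

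\begin{theorem}[Infinite Prandtl number limit]\label{thm3}
Fix $(\theta_0,u_0)$ as in \eqref{data}.
\begin{enumerate}[(1)]
\item For all $t\ge0$ and $\PR\ge1$,
\[
\|\nabla X_t-\nabla Y_t\|_{L^\infty}\le Ce^{Ct}\,\PR^{-1/5}.
\]
The bounds (1) and (2) of Theorem \ref{thm2} also hold for $Y_t$ and $\Theta$.
\item Let $\operatorname{supp}\theta_0\subset B_\rho$ and $T>0$. As $\PR\to\infty$, uniformly for $t\le T$ and $a\in B_\rho$,
\begin{align}
X_t(a)&=Y_t(a)+\frac{Mt}{8\pi}\big(\log(4\PR\,t)-\gamma_E-2\big)e_2+O\big(\PR^{-1/2}L^2\big),\label{drift}\\
\nabla X_t(a)&=\nabla Y_t(a)+\varsigma\, t\,S+O\big(\varsigma t^2+\PR^{-1}L\big),\qquad \varsigma=\frac{M^2}{512\pi^2}\frac{\log^2\PR}{\PR}.\label{strain}
\end{align}
\item Let $\theta_0=\mathbf 1_{D_0}$ with $D_0$ a bounded $C^1$ domain. There are $c,C,t_0>0$ such that, for each $t\in(0,t_0]$ and all sufficiently large $\PR$,
\[
c\,\varsigma t\le\inf_{y\in\R^2}\big|X_t(D_0)\,\triangle\,(Y_t(D_0)+y)\big|\le C\varsigma t .
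\]
\end{enumerate}
\end{theorem}

For compactly supported data, \eqref{drift} shows that $\theta$ converges to $\Theta$ in the fixed frame if and only if $M=0$. In particular, the direct analogue of \cite[Theorem 1.4]{MY} for a patch $\mathbf 1_{D_0}$ is false in the plane: at each positive time, the patch leaves every compact set as $\PR\to\infty$. In the moving frame it converges, with uniform bounds on its boundary. By \eqref{strain}, the first effect of inertia on its shape is a horizontal stretching.

The method also applies to the Navier--Stokes equations.

\begin{theorem}\label{thm4}
Let $u$ be the finite-energy solution of $\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f$, $\divg u=0$ in $\R^2$, with $u_0\in L^2$. Suppose that $f\in L^\infty(\R_+;L^2)$ is supported in a fixed ball $B$. Then, for all $t\ge0$,
\[
\|u(t)\|_{L^2}^2+\int_0^t\big(\|\nabla u\|_{L^2}^2+\|u\|_{L^2(B)}^2\big)\dd s\le C(1+t).
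\]
\end{theorem}

This is a nonlinear effect. For the linear Stokes evolution with a steady force of nonzero integral, the dissipation up to time $t$ is of order $t\log t$.

\begin{remark}[Optimality]
By \eqref{drift}, the order $\log\PR$ in \eqref{speed} is attained. The bound $e^{Ct}$ for $\nabla X_t$ is optimal among bounds uniform in $\PR$. Indeed, if $\theta_0$ is the indicator of the unit disc, then inside the disc $U$ equals $\frac18(x_2x-\frac32|x|^2e_2)$ up to a constant. So the disc translates under \eqref{ST}, its top point is a material point with $\nabla U=S/8$, and $\|\nabla Y_t\|_{L^\infty}\ge e^{t/8}$. Theorem \ref{thm3}(1) transfers this to $X_t$ as $\PR\to\infty$.
\end{remark}

\begin{remark}[What is not proved]
We do not show that linear rise or exponential growth occurs as $t\to\infty$ at a fixed finite $\PR$. The bounds \eqref{lip} are integrated in time. Our results do not address large-data regularity in three dimensions.
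\end{remark}

We now describe the proofs. Let $v$ be the velocity filtered at the Oseen length $\PR$. At a point where $v_2$ is maximal along a horizontal line, we have $\partial_1v_2=0$, so the horizontal velocity disappears from the equation for $v_2$. The maximum is therefore a subsolution of the viscous Burgers equation in the variable $x_2$.

The source of this Burgers equation has $L^1$ norm at most $C(1+\|\nabla u\|_{L^2}^2)$. This rests on the Hardy space estimate of Coifman, Lions, Meyer and Semmes \cite{CLMS}, which puts the pressure in $\dot W^{2,1}$. That fact is also a standard tool for steady plane flows. A Burgers front carrying mass $\mathcal M$ travels at most $C\sqrt{t\mathcal M}$ in time $t$. Hence the displacement of particles is bounded by the dissipation, with no logarithmic loss in time. Since the temperature is transported, the work of buoyancy is bounded by the displacement. These two inequalities give Theorem \ref{thm1}.

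For Theorem \ref{thm2} we subtract a screened Stokes vorticity from the vorticity. This is a variant of the good unknown of Hmidi, Keraani and Rousset \cite{HKR}, which is also used in \cite{LXY,MY}. The curvature is treated with tangential vector fields, as in Bertozzi and Constantin \cite{BC}. The expansions in Theorem \ref{thm3} come from Duhamel's formula. They are time-dependent relatives of the formal low Reynolds number expansions of Proudman and Pearson \cite{PP}.

Section \ref{s2} collects preliminary estimates. Theorems \ref{thm1} and \ref{thm4} are proved in Section \ref{s3}, Theorem \ref{thm2} in Section \ref{s4}, and Theorem \ref{thm3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Notation and basic estimates}
We write $\ep=1/\PR$, $\tau=t/\ep$, $D_t=\partial_t+u\cdot\nabla$, $\omega=\partial_1u_2-\partial_2u_1$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$. Constants never depend on $\PR$.

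Estimates on $u$ are derived for smooth solutions, with constants that depend only on the norms in \eqref{data} and, in Section \ref{s52}, on $T$ and $\rho$. They extend to the general case by mollifying the data and using the uniqueness theorem of \cite{DP}.

All $L^q$ norms of $\theta$ are conserved, and $\|\nabla u\|_2=\|\omega\|_2$. Since $\theta$ is transported, the energy identity reads
\begin{equation}\label{en}
\frac\ep2\|u(t)\|_2^2+\int_0^t\|\omega\|_2^2\dd s=\frac\ep2\|u_0\|_2^2+\int\theta_0(a)\,(X_t(a)-a)\cdot e_2\dd a .
\end{equation}
The vorticity equation $\ep D_t\omega-\Delta\omega=\partial_1\theta$ gives
\begin{equation}\label{enst}
\ep\|\omega(t)\|_2^2+\int_0^t\|\nabla\omega\|_2^2\dd s\le\ep\|\omega_0\|_2^2+t\|\theta_0\|_2^2 .
\end{equation}

\subsection{Stokes kernels and Duhamel's formula}
Let $\mathbb P$ be the Leray projector and $G_\sigma=e^{\sigma\Delta}G$. Then $H_\sigma=-\partial_\sigma G_\sigma=-\Delta G_\sigma$ is the kernel of $e^{\sigma\Delta}\mathbb P$. The kernel $G_\sigma$ is even, and for $j\ge1$
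\begin{equation}\label{ker}
|\nabla^jG_\sigma(x)|\le C_j(\sqrt\sigma+|x|)^{-j},\qquad G_\sigma(x)=-\tfrac1{8\pi}\log(\sigma+|x|^2)\,I+O(1).
\end{equation}
We need two exact values:
\begin{equation}\label{val}
G_\sigma(0)=-\frac{\log(4\sigma)-\gamma_E-1}{8\pi}\,I,\qquad \nabla\partial_2(G_\sigma e_2)(0)=\frac{S}{32\pi\sigma}.
\end{equation}
The first holds because the Gaussian average of $\log|x|^2$ is $\log(4\sigma)-\gamma_E$. In the second, the off-diagonal entries vanish by symmetry, the trace is zero, and the first entry is $(2\pi)^{-2}\int\xi_1^2\xi_2^2|\xi|^{-4}e^{-\sigma|\xi|^2}\dd\xi$.

For $f\in L^1\cap L^\infty$, \eqref{ker} gives
\begin{equation}\label{conv}
\|\nabla^jG_\sigma*f\|_\infty\le C\|f\|_{L^1\cap L^\infty}\times
\begin{cases}\sigma^{-j/2},&\sigma\ge1,\\ 1,&\sigma\le1,\ j=1,\\ \log(e/\sigma),&\sigma\le1,\ j=2,\\ \sigma^{1-j/2},&\sigma\le1,\ j\ge3.\end{cases}
\end{equation}
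Also $\|\KK f\|_{C^\gamma}\le C\|f\|_{L^1\cap L^\infty}$.

Duhamel's formula for \eqref{B} is
\begin{equation}\label{duh}
u(t)=e^{\tau\Delta}u_0+\int_0^\tau H_\sigma*\big(\theta e_2-\ep\,u\cdot\nabla u\big)(t-\ep\sigma)\dd\sigma .
\end{equation}
Integrate the buoyancy term by parts in $\sigma$, using $\partial_t\theta=-\divg(u\theta)$. This gives
\[
E:=\nabla u-\KK\theta=E_0+E_1+E_2+E_3,
\]
where
\begin{equation}\label{E}
\begin{aligned}
E_0&=\nabla e^{\tau\Delta}u_0,&\qquad E_2&=\ep\int_0^\tau\nabla\partial_jG_\sigma*(u_j\theta e_2)(t-\ep\sigma)\dd\sigma,\\
E_1&=-\nabla G_\tau*(\theta_0e_2),& E_3&=-\ep\int_0^\tau\nabla H_\sigma*(u\cdot\nabla u)(t-\ep\sigma)\dd\sigma .
\end{aligned}
\end{equation}
If $\theta_0$ has compact support, the same computation gives
\begin{equation}\label{uexp}
\begin{aligned}
u&=G*(\theta e_2)-G_\tau*(\theta_0e_2)+r,\\
r&=e^{\tau\Delta}u_0+\ep\int_0^\tau\big[\partial_jG_\sigma*(u_j\theta e_2)-\partial_jH_\sigma*(u_ju)\big](t-\ep\sigma)\dd\sigma .
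\end{aligned}
\end{equation}

\section{The terminal velocity}\label{s3}

\subsection{Comparison with the Burgers equation}
Let $u$ be a smooth solution on $[0,T]\times\R^2$ of
\[
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla q=F,\qquad\divg u=0,
\]
with $u\in C_tH^2$ and $F\in C_t(L^1\cap L^2)$. Fix $R>0$ and a unit vector $e$, and define
\[
v=e^{R^2\Delta}u,\qquad k=1+\|v(0)\|_\infty,\qquad m(y,t)=\Big(\sup_{x\cdot e=y}v(x,t)\cdot e-k\Big)_+ .
\]
The field $v$ is Lipschitz in $t$, has bounded spatial derivatives of every order, and tends to zero at infinity uniformly in $t$. So $m$ is Lipschitz, has compact support, and vanishes at $t=0$. Moreover,
\begin{equation}\label{osc}
\|\partial_ym\|_\infty\le\|\nabla v\|_\infty\le CR^{-1}\|\nabla u\|_2 .
\end{equation}
All constants in this subsection are absolute.

\begin{lemma}\label{burg}
There is a function $h(y,t)\ge0$ such that, in the sense of distributions,
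\begin{equation}\label{sub}
\partial_tm+\partial_y\big(\tfrac12m^2+km\big)-\nu\partial_y^2m\le h,\qquad \|h(t)\|_{L^1(\R)}\le C\big(\|\nabla u\|_2^2+R^{-1}\|F\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
After a rotation we may take $e=e_2$. Let $\varrho$ be the kernel of $e^{R^2\Delta}$. Then
\[
\partial_tv+v\cdot\nabla v-\nu\Delta v=g:=-\nabla\varrho*q_0-\divg\mathcal T+H_{R^2}*F,
\]
where $-\Delta q_0=\partial_iu_j\partial_ju_i=-2\det\nabla u$ and
\[
\mathcal T=\varrho*(u\otimes u)-v\otimes v=\frac12\iint\varrho(x-x')\varrho(x-x'')\big(u(x')-u(x'')\big)^{\otimes2}\dd x'\dd x''.
\]
We estimate the gradient of each term of $g$ in $L^1$.
\begin{itemize}
\item By \cite{CLMS}, $\|\det\nabla u\|_{\mathcal H^1}\le C\|\nabla u\|_2^2$. The Riesz transforms are bounded on the Hardy space $\mathcal H^1$, so $\|\nabla^2q_0\|_1\le C\|\nabla u\|_2^2$.
\item Two derivatives of the Gaussians in $\mathcal T$ cost a factor $R^{-2}$. The inequality $\|u(\cdot+\xi)-u\|_2\le|\xi|\,\|\nabla u\|_2$ gains a factor $R^2$. So $\|\nabla^2\mathcal T\|_1\le C\|\nabla u\|_2^2$.
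\item By \eqref{ker}, $\|\nabla H_{R^2}\|_1\le C/R$.
\end{itemize}
Since $g$ vanishes at infinity, the function $h(y,t)=\sup_{x_1}|g_2(x_1,y,t)|$ is at most $\int|\partial_1g_2|\dd x_1$. This proves the bound on $h$.

The function $m$ is a supremum of functions that are uniformly bounded in $C^2$ with respect to $y$, so it is semiconvex in $y$. At almost every $(y,t)$ it is therefore differentiable and has a pointwise second derivative $m_{yy}$. Also $\partial_y^2m\ge m_{yy}$ as measures.

Consider such a point with $m>0$, and let $x_1^*$ attain the supremum. At $(x_1^*,y,t)$ we have
\[
v_2=m+k,\qquad \partial_1v_2=0,\qquad \partial_1^2v_2\le0 .
\]
The function $v_2(x_1^*,\cdot,\cdot)-k$ touches $m$ from below at $(y,t)$. Hence $\partial_tv_2=\partial_tm$, $\partial_2v_2=\partial_ym$ and $\partial_2^2v_2\le m_{yy}$. The equation for $v_2$ now gives
\[
\partial_tm+(m+k)\partial_ym-\nu m_{yy}\le h .
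\]
At such a point with $m=0$, the function $m$ has a minimum. Its first derivatives vanish and $m_{yy}\ge0$, so the same inequality holds. This proves \eqref{sub}.
\end{proof}

\begin{proposition}\label{curve}
Let $\beta:[0,T]\to\R$ be absolutely continuous. Suppose that either $\dot\beta\ge k+m(\beta,t)$ almost everywhere, or $\beta$ is constant. Then
\begin{equation}\label{key}
\int_0^Tm(\beta(t),t)^2\dd t\le C\int_0^T\Big(\|\nabla u\|_2^2+\frac{\nu^2}{R^2}+\frac{\|F\|_1}{R}\Big)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ increase smoothly from $0$ on $(-\infty,-R]$ to $1$ on $[R,\infty)$, with $|\chi''|\le CR^{-2}$. Put $\mu(t)=m(\beta(t),t)$. Below, $\chi$ and its derivatives are evaluated at $y-\beta(t)$.

By \eqref{osc}, $|m-\mu|\le C\|\nabla u\|_2$ on the support of $\chi'$. Since $\int\chi'=1$ and $\int\chi''=0$, it follows that
\[
\int(m-\mu)^2\chi'\dd y+\nu\Big|\int m\chi''\dd y\Big|+\|h\|_{L^1}\le C\Big(\|\nabla u\|_2^2+\frac{\nu^2}{R^2}+\frac{\|F\|_1}{R}\Big)=:Q(t).
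\]

In the first case, let $\Psi=\int m\chi\dd y$ be the mass ahead of the curve. By \eqref{sub},
\[
\dot\Psi\le\int\big(\tfrac12m^2+(k-\dot\beta)m\big)\chi'\dd y+Q\le\int\big(\tfrac12m^2-\mu m\big)\chi'\dd y+Q\le-\tfrac12\mu^2+2Q .
\]
In the second case, let $\Psi=\int m(1-\chi)\dd y$ be the mass behind it. Then
\[
\dot\Psi\le-\int\tfrac12m^2\chi'\dd y+Q\le-\tfrac14\mu^2+2Q .
\]
In both cases $\Psi(0)=0$ and $\Psi(T)\ge0$. Integrating in time gives \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Take $\nu=R=\PR$ and $F=\PR\,\theta e_2$. Then $k\le C$, and the integrand on the right of \eqref{key} is at most $\|\omega\|_2^2+C$.

We first bound the velocity removed by the filter, $w(t)=\|(u-v)\cdot e\|_\infty$. We have
\[
\int_{|\xi|\le1}\big(1-e^{-R^2|\xi|^2}\big)^2\frac{(\xi^\perp\cdot e)^2}{|\xi|^4}\dd\xi\le\pi\log R+C .
\]
Apply the Biot--Savart law in Fourier variables, and the Cauchy--Schwarz inequality on $\{|\xi|\le1\}$ and on $\{|\xi|\ge1\}$. With $A=\sqrt{\log\PR/(4\pi)}$, we get
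\begin{equation}\label{w}
w\le(A+C)\|\omega\|_2+C\|\nabla\omega\|_2 .
\end{equation}

Fix $a\in\R^2$ and solve
\[
\dot\beta=k+m(\beta,t)+w(t),\qquad\beta(0)=a\cdot e .
\]
Everywhere we have $u(x,t)\cdot e\le k+m(x\cdot e,t)+w(t)$. The comparison principle for ordinary differential equations therefore gives $X_t(a)\cdot e\le\beta(t)$.

Let $T\ge\ep$, and put
\[
\mathcal D=\int_0^T\|\omega\|_2^2\dd t,\qquad \ell=\frac1T\sup_a|X_T(a)-a|<\infty .
\]
Proposition \ref{curve} gives $\int_0^Tm(\beta,t)\dd t\le C\sqrt{T(\mathcal D+T)}$. By \eqref{enst}, $\int_0^T\|\nabla\omega\|_2\dd t\le CT$. Combining these with \eqref{w}, and taking the supremum over $a$ and $e$, we obtain
\[
\ell\le(A+C)\sqrt{\mathcal D/T}+C .
\]
On the other hand, \eqref{en} gives $\mathcal D/T\le\|\theta_0\|_1\ell+C$. Hence
\[
\ell\le(A+C)\sqrt{\|\theta_0\|_1\ell}+C(1+A)\le\tfrac12\ell+\tfrac12\|\theta_0\|_1(A+C)^2+C(1+A).
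\]
Thus $\ell\le\|\theta_0\|_1A^2+C(1+A)$, which is \eqref{speed}.

Inserting \eqref{speed} in \eqref{en} proves \eqref{energy} for $t\ge\ep$. For $t\le\ep$, it follows from \eqref{enst} and the bound $\|u(t)\|_2\le\|u_0\|_2+\tau\|\theta_0\|_2$. \qed

\subsection{Proof of Theorem \ref{thm4}}
By approximation we may assume that the data and the force are smooth. Take $\nu=R=1$, so that $k\le1+C\|u_0\|_2$. Let $\mathcal D=\int_0^T\|\nabla u\|_2^2\dd t$.

Apply Proposition \ref{curve} with $\beta\equiv0$ and $e=\pm e_1,\pm e_2$. It gives $\int_0^T|v(0,t)|^2\dd t\le C(T+\mathcal D)$. Since $\|u-v\|_2+\|\nabla v\|_\infty\le C\|\nabla u\|_2$, we deduce
\[
\int_0^T\|u\|_{L^2(B)}^2\dd t\le C(T+\mathcal D).
\]
The energy identity now yields $\frac12\|u(T)\|_2^2+\mathcal D\le C+C\sqrt{T(T+\mathcal D)}$. Young's inequality completes the proof. \qed

\section{Boundary regularity of temperature patches}\label{s4}

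\subsection{The Lipschitz bound and $C^{1,\gamma}$ regularity}
Set $\lambda=\sqrt\ep$, and define
\[
\phi=\partial_1(\lambda-\Delta)^{-1}\theta=K*\theta,\qquad \Gamma=\omega-\phi .
\]
Since $\Delta\phi=\lambda\phi-\partial_1\theta$, the vorticity equation becomes
\begin{equation}\label{Gam}
\ep D_t\Gamma-\Delta\Gamma=\lambda\phi-\ep D_t\phi .
\end{equation}
Plancherel's theorem gives $\|\phi\|_2^2\le CL$ and $\|\nabla\phi\|_2\le C$. Because $\theta$ is transported,
\[
D_t\phi(x)=\int(u(x)-u(y))\cdot\nabla K(x-y)\,\theta(y)\dd y .
\]
By scaling, $\int|\xi|\,|\nabla K(\xi)|\dd\xi=C\lambda^{-1/2}$. So $\|D_t\phi\|_2\le C\lambda^{-1/2}\|\omega\|_2$.

Multiply \eqref{Gam} by $-\Delta\Gamma$, and use $\int|\nabla u||\nabla\Gamma|^2\le C\|\omega\|_2\|\nabla\Gamma\|_2\|\Delta\Gamma\|_2$. With $N=1+\|\nabla\Gamma\|_2^2$, we find
\begin{equation}\label{N}
\ep\dot N+\|\Delta\Gamma\|_2^2\le C\ep\,(L+\|\omega\|_2^2)\,N,\qquad N(0)\le C .
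\end{equation}
Following Foias, Guillop\'e and Temam \cite{FGT}, divide by $N$ and integrate. Theorem \ref{thm1} and \eqref{enst} give
\[
\int_0^T\frac{\|\Delta\Gamma\|_2^2}{N}\dd t\le C\ep L(1+T),\qquad \int_0^TN\dd t\le C(1+T),\qquad \int_0^T\|\Gamma\|_2^2\dd t\le CL(1+T).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Gint}
\int_0^T\|\Delta\Gamma\|_2\dd t\le C\sqrt{\ep L}\,(1+T),\qquad \int_0^T\|\Gamma\|_2\dd t\le C\sqrt L\,(1+T).
\end{equation}

The field $E=\nabla u-\KK\theta$ is obtained by applying a bounded Fourier multiplier to
\[
\Gamma+\partial_1\big[(\lambda-\Delta)^{-1}-(-\Delta)^{-1}\big]\theta .
\]
Therefore
\begin{align*}
\|E\|_{C^\gamma}&\le C\int(1+|\xi|^\gamma)\Big(|\widehat\Gamma|+\frac{\lambda\|\theta_0\|_1}{|\xi|(\lambda+|\xi|^2)}\Big)\dd\xi\\
&\le C\big(\|\Gamma\|_2^{1/2}\|\Delta\Gamma\|_2^{1/2}+\|\Delta\Gamma\|_2+\sqrt\lambda\,\big).
\end{align*}
With \eqref{Gint}, this gives $\int_0^T\|E\|_{C^\gamma}\dd t\le C\ep^{1/4}L^{1/2}(1+T)$. Since $\|\KK\theta\|_{C^\gamma}\le C$, both estimates in \eqref{lip} follow.

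The standard bound
\[
\|\nabla X_t^{\pm1}\|_{C^\gamma}\le Ce^{C\int_0^t\|\nabla u\|_\infty}\Big(1+\int_0^t\|\nabla u\|_{C^\gamma}\Big)
\]
now proves Theorem \ref{thm2}(1), and the $C^{1,\gamma}$ case of (2).

\subsection{Curvature and $C^{2,\gamma}$ regularity}
We first claim that
\begin{equation}\label{dE}
\int_0^T\|\nabla E\|_{C^\gamma}\dd t\le C(1+T)^3 .
\end{equation}
Fix $\gamma<\gamma'<1$. By \eqref{enst}, $\|\omega\|_2^2\le C(1+T)/\ep$ on $[0,T]$. Integrating \eqref{N} then gives $N\le C(1+T)^2/\ep$. Together with \eqref{energy}, this yields
\begin{equation}\label{uH2}
\sup_{t\le T}\|u\|_{C^{\gamma'}}\le C\sup_{t\le T}\|u\|_{H^2}\le C(1+T)\sqrt{L/\ep}.
\end{equation}

Now use the decomposition \eqref{E}. Since $u_0\in C^{1,\gamma}$, and by \eqref{conv} and interpolation,
\[
\|\nabla E_0\|_{C^\gamma}+\|\nabla E_1\|_{C^\gamma}\le C\tau^{-1/2}.
\]
In the same way,
\begin{align*}
\|\nabla^3G_\sigma*f\|_{C^\gamma}&\le C\min\big(\sigma^{-(1+\gamma)/2},\sigma^{-3/2}\big)\|f\|_{L^1\cap L^\infty},\\
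\|\nabla^2H_\sigma*f\|_{C^\gamma}&\le C\min\big(\sigma^{-1+(\gamma'-\gamma)/2},\sigma^{-1}\big)\|f\|_{C^{\gamma'}} .
\end{align*}
Consequently,
\[
\int_0^T\|\nabla(E_2+E_3)\|_{C^\gamma}\dd t\le C\ep\log(2+T/\ep)\int_0^T\|u\|_{C^{\gamma'}}\big(1+\|\nabla u\|_{C^{\gamma'}}\big)\dd t .
\]
The claim follows from \eqref{uH2} and from \eqref{lip} with exponent $\gamma'$.

Let $\partial D_0$ be of class $W^{2,\infty}$ or $C^{2,\gamma}$. For each fixed $\PR$ this regularity persists \cite{GG}, so only the bounds are in question. Choose a defining function $\varphi_0$ of $D_0$ in the same class, constant outside a compact set, with $\nabla\varphi_0\ne0$ on $\partial D_0$. The field $W=\nabla^\perp(\varphi_0\circ X_t^{-1})$ satisfies
\[
D_tW=W\cdot\nabla u,\qquad \divg W=0,\qquad \divg(W\theta)=0 .
\]
In particular $\|W\|_\infty\le Ce^{Ct}$, and $|W|\ge ce^{-Ct}$ on the boundary of the patch.

The identity $\divg(W\theta)=0$ gives
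\[
W\cdot\nabla\KK\theta(x)=\int(W(x)-W(y))\cdot\nabla(\nabla Ge_2)(x-y)\,\theta(y)\dd y .
\]
The kernel is bounded by $C\|\nabla W\|_\infty|x-y|^{-1}$, and its gradient in $x$ by $C\|\nabla W\|_\infty|x-y|^{-2}$. So the integral is bounded and log-Lipschitz, and
\[
\|W\cdot\nabla\KK\theta\|_{C^\gamma}\le C\|\nabla W\|_\infty .
\]

Differentiate the equation for $W$ and write $\nabla u=\KK\theta+E$. We obtain
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\|\nabla W\|_\infty&\le C(1+\|\nabla u\|_\infty)\|\nabla W\|_\infty+\|W\|_\infty\|\nabla E\|_\infty,\\
\tfrac{\mathrm d}{\mathrm dt}\|\nabla W\|_{C^\gamma}&\le C(1+\|\nabla u\|_{C^\gamma})\|\nabla W\|_{C^\gamma}+C\|W\|_{W^{1,\infty}}\|\nabla E\|_{C^\gamma},
\end{align*}
both understood in integrated form. By \eqref{lip}, \eqref{dE} and Gr\"onwall's inequality, $\|W\|_{W^{1,\infty}}\le Ce^{Ct}$. In the $C^{2,\gamma}$ case we then get $\|W\|_{C^{1,\gamma}}\le Ce^{Ct}$ as well.

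Finally, $z'=\pm W(z,t)/|W(z_0,0)|$. This completes the proof of Theorem \ref{thm2}. \qed

\section{Infinite Prandtl number limit}\label{s5}

\subsection{Convergence up to translations}
\begin{lemma}\label{stab}
For $i=1,2$, let $X^i$ be the flow of a divergence-free field $u^i$, and let $\theta^i=\theta_0\circ(X^i_t)^{-1}$. Suppose that $\nabla u^i=\KK\theta^i+E^i$ with $E^i\in L^1_{\rm loc}(\R_+;L^\infty)$. Put $\Phi=X_t^1\circ(X_t^2)^{-1}$. Then
\[
\|\nabla\Phi-I\|_\infty\le Ce^{Ct}\int_0^t\big(\|E^1\|_\infty+\|E^2\|_\infty\big)\dd s
\]
as long as the right side is less than $1/2$.
\end{lemma}

\begin{proof}
Let $\delta=\|\nabla\Phi-I\|_\infty$, and suppose that $\delta\le1/2$. Since $\Phi$ preserves area and $\theta^1\circ\Phi=\theta^2$,
\begin{align*}
|\KK\theta^1(\Phi(x))-\KK\theta^2(x)|&\le\int|\nabla G(\Phi(x)-\Phi(y))-\nabla G(x-y)|\,|\theta^2(y)|\dd y\\
&\le C\delta\int\frac{|\theta^2(y)|}{|x-y|}\dd y\le C\delta .
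\end{align*}
The matrix $J=\nabla\Phi\circ X^2$ satisfies $\dot J=(\nabla u^1\circ X^1)J-J(\nabla u^2\circ X^2)$. Hence $|\dot J|\le C(\delta+\|E^1\|_\infty+\|E^2\|_\infty)$. Gr\"onwall's inequality and a continuity argument conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
By Lemma \ref{stab} and \eqref{lip}, the maps $X_t-X_t(0)$ form a Cauchy family in the Lipschitz norm as $\PR\to\infty$, locally uniformly in time. The limit $Y_t$ is bi-Lipschitz and preserves area. With $\Theta=\theta_0\circ Y_t^{-1}$, it satisfies $\partial_t\nabla Y=(\KK\Theta\circ Y)\nabla Y$. So it solves \eqref{ST}. By Lemma \ref{stab}, this solution is unique up to translations.

The bounds of Theorem \ref{thm2} pass to the limit. Lemma \ref{stab} with $E^2=0$ gives the stated rate as long as $Ce^{Ct}\ep^{1/5}<1/2$. At later times the rate follows, after enlarging $C$, from $\|\nabla X_t\|_\infty+\|\nabla Y_t\|_\infty\le Ce^{Ct}$.
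\end{proof}

\subsection{The drift and the first inertial correction}\label{s52}
From now on $\operatorname{supp}\theta_0\subset B_\rho$, $t\le T$, and $\ep$ is small. Constants may depend on $T$ and $\rho$. Put $c(t)=X_t(0)$.

\begin{lemma}\label{prof}
We have $\|u\|_\infty\le CL$, $\|\nabla u\|_\infty\le C$, and
\begin{equation}\label{rE}
\|r\|_\infty\le C(1+\tau)^{-1/2}+C\sqrt\ep\,L^2,\qquad \|E\|_\infty\le C(1+\tau)^{-1/2}.
\end{equation}
Moreover, with $d=|x-c(t)|$,
\begin{equation}\label{profile}
u(x,t)=\frac M{8\pi}\log\Big(\frac{1+\tau+d^2}{1+d^2}\Big)e_2+O(1),\qquad |\nabla u(x,t)|\le\frac C{1+d}+\frac C{\sqrt{1+\tau}}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{duh}, \eqref{conv} and $\|\nabla H_\sigma\|_1\le C\sigma^{-1/2}$,
\[
\|u(t)\|_\infty\le CL+C\sqrt\ep\,\sup_{s\le t}\|u\|_\infty^2 .
\]
A continuity argument gives $\|u\|_\infty\le CL$.

Now differentiate \eqref{duh}. In $L^\infty$ and in $L^2$, the nonlinear term is at most $C\sqrt\ep\,L$ times the supremum in time of the same norm of $\nabla u$, so it can be absorbed. Since $\|\nabla H_\sigma*\theta\|_2\le C\min(\sigma^{-1/2},\sigma^{-1})$, we get $\|\nabla u\|_\infty\le C$ and $\|\nabla u\|_2\le CL$.

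The bound on $r$ follows from \eqref{uexp} and \eqref{conv}. In \eqref{E} we have
\[
|E_0|\le C(1+\tau)^{-1},\qquad |E_1|\le C(1+\tau)^{-1/2},\qquad |E_2|\le C\ep L^2,\qquad |E_3|\le C\ep L^3 .
\]
For the last bound we used $\|\nabla H_\sigma\|_2\le C/\sigma$ when $\sigma\ge1$. Since $\tau\le T/\ep$, this proves \eqref{rE}.

The Lipschitz bound gives $X_t(B_\rho)\subset B(c(t),C)$. Also $|c(t)|\le CLt\le C\sqrt\tau$. So \eqref{profile} follows from \eqref{uexp}, \eqref{ker} and \eqref{rE}.
\end{proof}

\begin{proposition}\label{corr}
With $\varsigma$ as in \eqref{strain},
\[
\int_0^T\sup_{X_t(B_\rho)}|E-\varsigma S|\dd t\le C\ep L .
\]
\end{proposition}

\begin{proof}
By \eqref{rE}, the times with $\tau\le2$ contribute $O(\ep)$. Let $\tau\ge2$ and $x\in X_t(B_\rho)$.

\emph{The terms $E_0$ and $E_1$.} We have $\nabla G_\tau(0)=0$ and $|x|\le C(1+Lt)$. Hence $|E_0|+|E_1|\le C(1+Lt)/\tau$. The time integral of this is $O(\ep L)$.

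In $E_2$ and $E_3$, the range $\sigma\le1$ contributes $O(\ep L)$. For $1\le\sigma\le\tau$, put $s=t-\ep\sigma$. For $y\in X_s(B_\rho)$ we have $|x-y|\le C(1+L\ep\sigma)\le C\sqrt\sigma$. Therefore
\begin{equation}\label{freeze}
\nabla^2G_\sigma(x-y)=\nabla^2G_\sigma(0)+O(\eta(\sigma)),\qquad \eta(\sigma)=\sigma^{-3/2}+L\ep\sigma^{-1/2},\qquad\int_1^\tau\eta\dd\sigma\le C .
\end{equation}

\emph{The term $E_2$.} By \eqref{profile},
\[
\int(u\theta)(s)\dd y=\frac{M^2}{8\pi}\log(1+\tau-\sigma)\,e_2+O(1).
\]
Using \eqref{freeze} and \eqref{val}, we obtain
\begin{equation}\label{E2}
E_2=\frac{\ep M^2}{256\pi^2}\,S\int_1^\tau\log(1+\tau-\sigma)\frac{\dd\sigma}\sigma+O(\ep L)=\frac{\ep M^2}{256\pi^2}\log^2\tau\;S+O(\ep L).
\end{equation}

\emph{The term $E_3$.} For $\sigma\ge\tau/2$, write $u\cdot\nabla u=\divg(u\otimes u)$. We have $\|\nabla^2H_\sigma\|_\infty\le C\tau^{-2}$, and $\|u(s)\|_2^2\le CL\tau$ by \eqref{energy}. So this range contributes $O(\ep L)$.

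For $1\le\sigma\le\tau/2$, put $V_\sigma=\frac M{8\pi}\log(\tau/\sigma)$ and split
\[
u\cdot\nabla u=V_\sigma\,\partial_2G*(\theta e_2)+V_\sigma\,Ee_2+(u-V_\sigma e_2)\cdot\nabla u .
\]
Here $s/\ep\in[\tau/2,\tau]$. With $d=|y-c(s)|$, \eqref{ker} and \eqref{profile} give
\begin{gather*}
|\nabla H_\sigma(x-y)|\le\frac{C}{(\sqrt\sigma+d)^3},\qquad |\nabla u(y,s)|\le\frac C{1+d}+\frac C{\sqrt\sigma},\\
|u(y,s)-V_\sigma e_2|\le C+C\Big|\log\frac{1+d}{\sqrt\sigma}\Big| .
\end{gather*}
The integral in $y$ of the product of these three bounds is at most $C/\sigma$. So the third term of the splitting contributes $O(\ep L)$.

By \eqref{rE}, the second term contributes at most $C\ep L\int_1^\tau(\sigma\tau)^{-1/2}\dd\sigma\le C\ep L$.

For the first term we use $H_\sigma*\partial_2G=\partial_2G_\sigma$, followed by \eqref{freeze} and \eqref{val}. Altogether,
\begin{equation}\label{E3}
E_3=-\frac{\ep M^2}{256\pi^2}\,S\int_1^{\tau/2}\log\frac\tau\sigma\,\frac{\dd\sigma}\sigma+O(\ep L)=-\frac{\ep M^2}{512\pi^2}\log^2\tau\;S+O(\ep L).
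\end{equation}

Add \eqref{E2} and \eqref{E3}. Since $\int_{2\ep}^T|\log^2\tau-\log^2\PR|\dd t\le CL$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(2) and (3)]
Let $\delta(t)=\sup_{B_\rho}|\nabla X_t-\nabla Y_t|$. Both flows are uniformly bi-Lipschitz on $[0,T]$, and $B_\rho$ is convex. So for $a,b\in B_\rho$ and $j=0,1$,
\begin{equation}\label{kd}
\big|\nabla^jG(X_t(a)-X_t(b))-\nabla^jG(Y_t(a)-Y_t(b))\big|\le C\delta\,|a-b|^{-j}.
\end{equation}
Integrating the case $j=1$ against $\theta_0(b)$ gives, on $B_\rho$,
\[
\partial_t(\nabla X_t-\nabla Y_t)=(E\circ X_t)\nabla X_t+O(\delta).
\]
By Proposition \ref{corr} and Gr\"onwall's inequality, $\delta(t)\le C(\varsigma t+\ep L)$. Inserting this back and using $\nabla X_t=I+O(t)$ proves \eqref{strain}.

For $a\in B_\rho$ we have $|X_t(a)|\le CL$. So \eqref{ker} and \eqref{val} give
\[
-G_\tau*(\theta_0e_2)(X_t(a))=\frac M{8\pi}\big(\log(4\tau)-\gamma_E-1\big)e_2+O(L\tau^{-1/2}).
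\]
Insert this in \eqref{uexp}, and use \eqref{rE} and \eqref{kd} with $j=0$. Integrating in time yields \eqref{drift}.

It remains to prove (3). On $B_\rho$, the map $X_t$ is within $C\delta$ of a translate of $Y_t$. Both images of $D_0$ have the same area, and $Y_t(D_0)$ has bounded perimeter. This gives the upper bound, once $\PR$ is so large that $\ep L\le\varsigma t$.

For the lower bound, consider the translation-invariant quantity
\[
\mathcal Q(D)=\iint_{D\times D}(x-y)\cdot S(x-y)\dd x\dd y .
\]
By \eqref{strain} and $\nabla Y_t=I+O(t)$,
\[
\mathcal Q(X_t(D_0))-\mathcal Q(Y_t(D_0))=2\varsigma t\iint_{D_0\times D_0}|a-b|^2\dd a\dd b+O(\varsigma t^2+\ep L).
\]
Since $M=|D_0|>0$, we have $\ep L=o(\varsigma)$. So the right side is at least $c\,\varsigma t$ for fixed $t\in(0,t_0]$ and large $\PR$.

If two sets $D,D'$ of bounded diameter intersect, then $|\mathcal Q(D)-\mathcal Q(D')|\le C|D\triangle D'|$. If $X_t(D_0)$ and a translate of $Y_t(D_0)$ are disjoint, their symmetric difference has area $2|D_0|$. The lower bound follows in both cases.
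\end{proof}

\end{document}
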